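\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ktop}{K_{\mathrm{top}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}

\title{Derived equivalent varieties and the integral Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a smooth complex projective variety satisfies the Hodge conjecture, then so does every variety with the same derived category. We examine what remains of this with integer coefficients. For threefolds, the group of integral Hodge classes modulo algebraic classes is a derived invariant. In every higher dimension, and in every codimension in which this group can be nonzero, it is not. The sum of these groups over all codimensions is a derived invariant of $n$-folds at the primes $\ell\geq n-1$, but not in general at the prime $2$.
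\end{abstract}

\maketitle

\section*{Introduction}

For a smooth complex projective variety $X$, let $Z^{2i}(X)$ be the quotient of the group of Hodge classes in $H^{2i}(X,\ZZ)$ by the classes of algebraic cycles, and set $Z(X):=\bigoplus_i Z^{2i}(X)$. The \emph{integral Hodge conjecture} holds for $X$ in codimension $i$ if $Z^{2i}(X)=0$. This is always the case for $i=0$, $1$ and $\dim X$, but not in general \cite{AH,Kollar}. Call two smooth projective varieties \emph{derived equivalent} if their bounded derived categories of coherent sheaves are equivalent as $\CC$-linear triangulated categories. This paper answers the following question.

\begin{question}
Let $X$ and $Y$ be derived equivalent varieties of dimension $n$. For which $n$ and $i$ must $Z^{2i}(X)$ and $Z^{2i}(Y)$ be isomorphic? Must at least $Z(X)$ and $Z(Y)$ be isomorphic?
\end{question}

With rational coefficients, the Mukai vector of a Fourier--Mukai kernel identifies $Z(X)\otimes\QQ$ with $Z(Y)\otimes\QQ$, so that the Hodge conjecture passes from $X$ to $Y$ \cite[Rem.~1.2]{ACMV}. Orlov's conjecture on motives \cite{OrlovMotives} predicts such an isomorphism in each codimension. With integer coefficients, Perry \cite{Perry} has formulated a version of the Hodge conjecture that depends only on the category, and has compared it with the usual one when the cohomology is torsion-free.

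Torsion in cohomology, however, can change degree under a derived equivalence. The basic example is an abelian-fibered threefold of Gross and Popescu \cite{GPo}, together with its dual fibration. The equivalence is due to Bak \cite{Bak} and Schnell \cite{Schnell}, and the torsion in degree $3$ was computed by Gross and Pavanelli \cite{GPa} and by Addington \cite{Addington}.

\begin{teoalpha}[\cite{GPo,GPa,Bak,Schnell,Addington}]\label{T:GP}
There are derived equivalent threefolds $T$ and $T'$ with trivial canonical bundle such that
\[
\pi_1(T)=1,\quad H^3(T,\ZZ)_\tors\simeq(\ZZ/8)^2,\qquad
\pi_1(T')\simeq(\ZZ/8)^2,\quad H^3(T',\ZZ)_\tors=0.
\]
\end{teoalpha}

We show that this phenomenon has no effect on $Z^4$ in dimension $3$, but that it can be used to move non-algebraic classes from one codimension to another in all higher dimensions. Our main result is the following.

\begin{teoalpha}\label{T:main}
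\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ and $Y$ be derived equivalent varieties of dimension $n$, and let $\ell\geq n-1$ be a prime. Then $Z(X)\otimes\ZZ_{(\ell)}\simeq Z(Y)\otimes\ZZ_{(\ell)}$. In particular, if $n=3$, then $Z^4(X)\simeq Z^4(Y)$.
\item[(b)] Let $n\geq4$ and $2\leq i\leq n-1$. There are derived equivalent varieties $X$ and $Y$ of dimension $n$ with $Z^{2i}(X)\not\simeq Z^{2i}(Y)$. If $2i\neq n+1$, they can be chosen so that the integral Hodge conjecture in codimension $i$ holds for $X$ and fails for $Y$.
\item[(c)] There are derived equivalent varieties $X$ and $Y$ with $Z(X)\otimes\ZZ_{(2)}\not\simeq Z(Y)\otimes\ZZ_{(2)}$.
\end{enumerate}
\end{teoalpha}

\noindent Thus $Z^{2i}$ is a derived invariant of $n$-folds exactly when $n\leq3$ or $i\in\{0,1,n\}$. Part (a) is proved in \S\ref{S:K}, part (b) in \S\ref{S:codim}, and part (c) in \S\ref{S:theta}. While this determines which of the groups are derived invariants, it falls short of a complete answer for their \emph{vanishing}. We do not decide whether $Z(X)=0$ implies $Z(Y)=0$ when $n\geq4$; by (a), only primes smaller than $n-1$ are at issue. Nor do we decide whether $Z^{n+1}(X)=0$ implies $Z^{n+1}(Y)=0$ for odd $n\geq5$.

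The non-algebraic classes in (b) and (c) are products of a torsion class with a class on a very general auxiliary variety. This construction, and the degeneration argument behind it, are due to Benoist and Ottem \cite{BO}. They were extended by Colliot-Th\'el\`ene \cite{CT}, following Gabber, and by Shen \cite{Shen}. In \S\ref{S:products} we put the argument in the form of an exact formula for $Z^{2i}$. The equivalence used for (c) is the one between $\Pic^0$ and $\Pic^{g-1}$ of a curve, with which Addington, Antieau, Frei and Honigs \cite{AAFH} showed that the existence of a rational point is not a derived invariant.

\subsection*{Notation}
Varieties are smooth, projective and connected over $\CC$. Homology and cohomology have integer coefficients unless otherwise indicated, and torsion classes of even degree count as Hodge classes. For an abelian group $M$ we write $M_{(\ell)}=M\otimes\ZZ_{(\ell)}$. The groups $Z^{2i}(X)$ are finitely generated, and we use freely that finitely generated $\ZZ_{(\ell)}$-modules can be cancelled from direct sums.

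\section{Derived equivalence and Hodge classes in $K$-theory}\label{S:K}

Let $K(X)$ and $\Ktop(X)$ be the Grothendieck groups of algebraic and of topological complex vector bundles on $X$. Call an element of $\Ktop(X)$ \emph{Hodge} if each component of its Chern character is a Hodge class. Following \cite{Perry}, we consider the group
\[
Z_K(X):=\{\text{Hodge elements of }\Ktop(X)\}\,/\,\operatorname{im}K(X).
\]

\begin{pro}[\cite{AT,Perry}]\label{P:ZK}
If $X$ and $Y$ are derived equivalent, then $Z_K(X)\simeq Z_K(Y)$.
\end{pro}

\begin{proof}
An equivalence and its inverse are given by kernels on $X\times Y$ \cite{OrlovK3}. These kernels induce mutually inverse maps on $K$ and on $\Ktop$, and their Mukai vectors do so on rational cohomology. The maps are compatible with $K\to\Ktop$ and with $\xi\mapsto\ch(\xi)\sqrt{\operatorname{td}}$; see \cite[\S2.1]{AT}. The Mukai vectors and $\sqrt{\operatorname{td}}$ are algebraic classes, so Hodge elements are preserved.
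\end{proof}

Theorem \ref{T:main}(a) now follows from the next comparison. Note that for $n=3$ it applies to every prime, and that a finitely generated abelian group is determined by its localizations.

\begin{pro}\label{P:compare}
Let $X$ be a variety of dimension $n$, and let $\ell\geq n-1$ be a prime. Then $Z_K(X)_{(\ell)}\simeq Z(X)_{(\ell)}$.
\end{pro}

\begin{proof}
Let $F^iK(X)$ be generated by the coherent sheaves supported in codimension $\geq i$, and let $F^i\Ktop(X)$ be the kernel of restriction to the $(2i-1)$-skeleton. The Atiyah--Hirzebruch spectral sequence identifies $\gr^i\Ktop(X)$ with a subquotient of $H^{2i}(X)$, compatibly with $\ch_i$. The map $K(X)\to\Ktop(X)$ respects the filtrations, and for a closed integral subscheme $W$ of codimension $i$, the image of $[\mathcal O_W]$ in $\gr^i\Ktop(X)$ is represented by the cycle class of $W$ \cite{AH}.

The subgroup $F^2K(X)$ is the kernel of the rank and the determinant, and $F^2\Ktop(X)$ is the kernel of the rank and $c_1$. By the Lefschetz theorem on $(1,1)$-classes, every Hodge element lies in $\operatorname{im}K(X)+F^2\Ktop(X)$. A line bundle with $c_1=0$ is topologically trivial, so $\operatorname{im}K(X)\cap F^2\Ktop(X)$ is the image of $F^2K(X)$. Finally, $F^n\Ktop(X)$ is generated by the class of a point. Hence both groups in the statement vanish if $n\leq2$. For $n\geq3$, the group $Z_K(X)_{(\ell)}$ is the quotient of the Hodge elements of the target of
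\begin{equation}\label{E:M}
M:=\bigl(F^2K(X)/F^nK(X)\bigr)_{(\ell)}\longrightarrow
M_{\mathrm{top}}:=\bigl(F^2\Ktop(X)/F^n\Ktop(X)\bigr)_{(\ell)}
\end{equation}
by the image of $M$.

We claim that the spectral sequence degenerates after localization at $\ell$. By the splitting of $\ell$-local $K$-theory \cite[Lecture~4]{Adams}, the differential $d_r$ vanishes for $r<2\ell-1$. Since $2\ell-1\geq2n-3$, a nonzero differential must start in degree at most $3$. Classes of degree $0$, $1$ or $2$ are pulled back from a point, $S^1$ or $\CC\PP^\infty$, so they are permanent cycles. A differential starting in degree $3$ must land in $H^{2n}(X)_{(\ell)}$, which is torsion-free, while all differentials vanish rationally. This proves the claim, and so $\gr^iM_{\mathrm{top}}=H^{2i}(X)_{(\ell)}$ for $2\leq i\leq n-1$.

Let $a$ be a positive integer generating $\FF_\ell^\times$. The Adams operation $\psi^a$ commutes with \eqref{E:M}, preserves both filtrations, and acts on $\gr^i$ as multiplication by $a^i$; for the algebraic side, see \cite{GS}. Because $n-2\leq\ell-1$, the integers $a^2,\dots,a^{n-1}$ are distinct modulo $\ell$. Therefore $M$ and $M_{\mathrm{top}}$ are the direct sums of their $a^i$-eigenspaces, and each $a^i$-eigenspace lies in $F^i$ and maps isomorphically onto $\gr^i$. In particular
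\[
M_{\mathrm{top}}\simeq\bigoplus_{i=2}^{n-1}H^{2i}(X)_{(\ell)},
\]
and the image of $M$ is the direct sum of the subgroups of algebraic classes. On the $a^i$-eigenspace, $\ch_j$ vanishes for all $j\neq i$ with $2\leq j\leq n-1$. Thus an element of $M_{\mathrm{top}}$ is Hodge if and only if its component in each $H^{2i}(X)_{(\ell)}$ is Hodge. The proposition follows.
\end{proof}

\section{Torsion classes and vanishing cycles}\label{S:products}

Fix $g\geq1$ and distinct complex numbers $e_1,\dots,e_{2g}$. For $t\in U:=\CC\smallsetminus\{e_1,\dots,e_{2g}\}$, let $D_t$ be the curve of genus $g$ with affine equation
\[
y^2=(x-t)(x-e_1)\cdots(x-e_{2g}).
\]
As $t$ tends to $e_j$, this curve acquires one node. Choose simple paths from $t$ to the points $e_j$ that meet only at $t$. The corresponding vanishing cycles $\delta_1,\dots,\delta_{2g}$ are the preimages of these paths in $D_t$, and they form a basis of $H_1(D_t)$. The following lemma is proved by the method of \cite{BO,CT,Shen}.

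\begin{lem}\label{L:curve}
Let $W$ be a variety. For all $t$ outside a countable subset of $U$, and for all $i$:
\begin{enumerate}
\item[(i)] every Hodge class in $H^{2i-1}(W)\otimes H^1(D_t)$ is torsion;
\item[(ii)] every algebraic class on $W\times D_t$ has zero K\"unneth component in $H^{2i-1}(W)\otimes H^1(D_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
View an element of $H^{2i-1}(W)\otimes H^1(D_t)$ as a homomorphism $\phi:H_1(D_t)\to H^{2i-1}(W)$.

For $t$ outside a countable set, every rational Hodge class $\phi$ stays Hodge under parallel transport. The polarization is definite on Hodge classes, so the monodromy orbit of $\phi$ is finite. Hence, for each $j$, the map $\phi$ is invariant under a nonzero power $\gamma\mapsto\gamma\pm m\langle\gamma,\delta_j\rangle\delta_j$ of the Picard--Lefschetz transformation. This forces $\phi(\delta_j)=0$ in rational cohomology, which proves (i).

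The relative Hilbert scheme of the family $(W\times D_t)_{t\in U}$ has countably many components, each proper over $U$. We may therefore assume that every component meeting the fiber over $t$ dominates $U$. Let $z\subset W\times D_t$ be a closed integral subscheme of codimension $i$. There are then a finite morphism $B\to\PP^1$ from a smooth connected curve, a point $b\in B$ above $t$, and a flat family of subschemes over the preimage of $U$ whose fiber at $b$ is $z$.

Pull back to $B$ the family of curves $D_t$, including its nodal fibers. Each node becomes a surface singularity $uv=s^m$ (a smooth point if $m=1$), which we resolve by a chain of rational curves. Complete the result to a smooth projective surface $\mathcal D\to B$. The closure of the family of subschemes has a class in $H^{2i}(W\times\mathcal D)$ that restricts to $[z]$ on $W\times\mathcal D_b$. Consequently, the homomorphism $\phi$ attached to $[z]$ factors through $H_1(\mathcal D)$. Now lift the path from $t$ to $e_j$ to a path in $B$ starting at $b$. Transport along it carries $\delta_j$ into a simply connected neighborhood of the resolved node. Thus $\delta_j$ vanishes in $H_1(\mathcal D)$ for every $j$, and $\phi=0$.
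\end{proof}

To place the cohomology of $D_t$ in higher degree, let $F_g\subset\PP^{2g+1}$ be a smooth intersection of two quadrics whose associated hyperelliptic curve is $D_t$. It has dimension $2g-1$, and $F_1\simeq D_t$. We use the following facts \cite{Reid,Donagi}.

\begin{itemize}
\item The cohomology of $F_g$ is torsion-free, and its only nonzero odd-degree group is $H^{2g-1}(F_g)$.
\item For $0\leq j\leq2g-1$, the group $H^{2j}(F_g)\simeq\ZZ$ is generated by an algebraic class $c_j$. This is the class of a linear section if $j<g$, and of a linear subspace if $j\geq g$.
\item The variety $S$ of $(g-1)$-planes in $F_g$ is isomorphic to the Jacobian of $D_t$, and the incidence correspondence induces an isomorphism $H^{2g-1}(F_g)\simeq H^1(S)$. Restricting it to $D_t\subset S$ gives an algebraic correspondence $\Gamma$ that induces an isomorphism $H^{2g-1}(F_g)\simeq H^1(D_t)$.
\end{itemize}

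From now on, $t$ is chosen so that Lemma \ref{L:curve} applies to the finitely many varieties $W$ under discussion.

\begin{pro}\label{P:product}
For every variety $W$, with $t$ chosen as above, we have
\[
Z^{2i}(W\times F_g)\ \simeq\ \bigoplus_{j=0}^{2g-1}Z^{2i-2j}(W)\ \oplus\ \bigl(H^{2i-2g+1}(W)_\tors\bigr)^{2g}.
\]
\end{pro}

\begin{proof}
Since $H^*(F_g)$ is torsion-free, the K\"unneth formula gives
\[
H^{2i}(W\times F_g)=\bigoplus_{j=0}^{2g-1}H^{2i-2j}(W)\otimes c_j\ \oplus\ H^{2i-2g+1}(W)\otimes H^{2g-1}(F_g).
\]
The class $c_j\cdot c_{2g-1-j}$ has degree one, so the projector onto the $j$-th summand is
\[
\alpha\longmapsto p_{W*}(\alpha\cdot c_{2g-1-j})\otimes c_j.
\]
It preserves Hodge classes and algebraic classes, and hence so does the projector onto the last summand. The $j$-th summand contributes $Z^{2i-2j}(W)$. Applying $\mathrm{id}_W\times\Gamma$ and Lemma \ref{L:curve}, we see that the Hodge classes in the last summand are exactly its torsion classes, and that none of them but $0$ is algebraic.
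\end{proof}

\section{Derived equivalence and the codimension of non-algebraic classes}\label{S:codim}

In this section we prove Theorem \ref{T:main}(b). Recall that derived equivalent varieties remain so after taking the product with a third variety.

\begin{pro}\label{P:offmiddle}
Let $n\geq4$ and $2\leq i\leq n-1$, with $2i\neq n+1$. There are derived equivalent varieties $X$ and $Y$ of dimension $n$ with $Z^{2i}(X)=0$ and $Z^{2i}(Y)\neq0$.
\end{pro}

\begin{proof}
Let $T$ and $T'$ be as in Theorem \ref{T:GP}. By Voisin \cite{Voisin}, a threefold with trivial canonical bundle and $H^2(\mathcal O)=0$ satisfies the integral Hodge conjecture, so $Z(T)=Z(T')=0$. By Poincar\'e duality, the odd-degree torsion in $H^*(T)$ is a group $(\ZZ/8)^2$ in degree $3$, and the odd-degree torsion in $H^*(T')$ is a group $(\ZZ/8)^2$ in degree $5$.

For $g\geq1$ and $m\geq0$, the varieties $T\times F_g\times\PP^m$ and $T'\times F_g\times\PP^m$ are derived equivalent, of dimension $2g+m+2$. By Proposition \ref{P:product} and the projective bundle formula,
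\begin{align*}
Z^{2i}(T\times F_g\times\PP^m)\neq0&\iff g+1\leq i\leq g+m+1,\\
Z^{2i}(T'\times F_g\times\PP^m)\neq0&\iff g+2\leq i\leq g+m+2.
\end{align*}
If $2i\leq n$, take $g=i-1$ and $m=n-2i$; then only the first group is nonzero. If $2i\geq n+2$, take $g=n-i$ and $m=2i-n-2$; then only the second is nonzero.
\end{proof}

\begin{rem}
For $n=4$, the examples are $T\times E$ and $T'\times E$, with $E$ a very general elliptic curve. Both have trivial canonical bundle. The integral Hodge conjecture fails for the first only in codimension $2$, and for the second only in codimension $3$.
\end{rem}

The case $2i=n+1$ requires a pair of even dimension. Here and in \S\ref{S:theta} we use two standard results. First, the Poincar\'e bundle induces an equivalence between an abelian variety and its dual \cite{Mukai}. Second, if $X\to B$ and $Y\to B$ are smooth morphisms of varieties, then a line bundle on $X\times_BY$ that induces an equivalence on each fiber induces an equivalence between $X$ and $Y$ \cite{HLS}.

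\begin{lem}\label{L:fourfolds}
There are derived equivalent fourfolds $V$ and $V'$ such that the torsion subgroups of $H^5(V)_{(3)}$ and $H^5(V')_{(3)}$ are not isomorphic.
\end{lem}

\begin{proof}
Let $Q=\{(a,b,c)\in\ZZ^3:a+b+c=0\}$, with dual lattice $P=\ZZ^3/\ZZ(1,1,1)$, and let $E$ be an elliptic curve. The group $G=S_3\times\{\pm1\}$ acts on the abelian threefold $A=(E\otimes Q)\times E$, with $S_3$ acting through $Q$ and $-1$ acting as $-\mathrm{id}_A$. The dual of $A$ is $A'=(E\otimes P)\times E$. Choose a connected \'etale $G$-cover $C\to B$ of a curve of genus $2$, and set
\[
V=(A\times C)/G,\qquad V'=(A'\times C)/G.
\]
These are dual abelian schemes over $B$, and so they are derived equivalent.

Write $\pi=\pi_1(B)$, and consider the Leray spectral sequence $H^a(\pi,H^b(A))\Rightarrow H^{a+b}(V)$. The terms $H^0(\pi,H^5(A))$ and $H^2(\pi,H^3(A))$ are groups of $G$-invariants and $G$-coinvariants. Both are killed by $2$, because $-1\in G$ acts as $-1$ in odd degrees. The terms with $a=1$ are not affected by differentials. Hence $H^5(V)_{(3)}\simeq H^1(\pi,H^4(A))_{(3)}$, and likewise for $V'$.

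Put $H=H_1(E)$. As representations of $G$, on which $-1$ acts trivially,
\[
H^4(A)\simeq H_2(A)\simeq{\textstyle\bigwedge^2}(H\otimes Q)\oplus Q^4\oplus\ZZ,\qquad
H^4(A')\simeq{\textstyle\bigwedge^2}(H\otimes P)\oplus P^4\oplus\ZZ.
\]
The first summands are isomorphic: they are dual to each other, and each is self-dual under the wedge product. For any $G$-lattice $N$, the sequence $0\to N\xrightarrow{3}N\to N/3\to0$ identifies the kernel of multiplication by $3$ on $H^1(\pi,N)$ with the cokernel of $N^G\to(N/3)^G$. Now $Q^G=P^G=0$ and $(P/3)^G=0$, whereas $(Q/3)^G\simeq\FF_3$ is generated by $(1,1,-2)$. So the torsion subgroup of $H^5(V)_{(3)}$ has four more cyclic summands than that of $H^5(V')_{(3)}$.
\end{proof}

The next statement completes the proof of Theorem \ref{T:main}(b).

\begin{pro}\label{P:middle}
Let $n=2g+3$ with $g\geq1$. The derived equivalent $n$-folds $V\times F_g$ and $V'\times F_g$ have non-isomorphic groups $Z^{n+1}$.
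\end{pro}

\begin{proof}
Proposition \ref{P:product} gives
\[
Z^{n+1}(V\times F_g)\simeq Z^6(V)\oplus Z^4(V)\oplus\bigl(H^5(V)_\tors\bigr)^{2g}
=Z(V)\oplus\bigl(H^5(V)_\tors\bigr)^{2g},
\]
and likewise for $V'$. By Theorem \ref{T:main}(a), we have $Z(V)_{(3)}\simeq Z(V')_{(3)}$. The conclusion follows from cancellation and Lemma \ref{L:fourfolds}.
\end{proof}

\section{Derived equivalence and theta characteristics}\label{S:theta}

In Theorem \ref{T:GP}, the torsion subgroups of the total cohomology groups $H^*(T)$ and $H^*(T')$ are isomorphic. For Theorem \ref{T:main}(c), we need an equivalence that changes this group.

Let $C$ be the curve $y^2=x^5-x$ of genus $2$, with hyperelliptic involution $\iota$. Let $G\subset\operatorname{Aut}(C)$ be the preimage of the group $\{x\mapsto\pm x^{\pm1}\}$ of order $4$. Each involution in the latter group fixes two of the branch points $0,\infty,\pm1,\pm\sqrt{-1}$, so its lifts to $C$ have order $4$. Thus $G$ is the quaternion group of order $8$. Its cohomology has period $4$, with $H^{4a}(G)\simeq\ZZ/8$ for $a\geq1$.

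\begin{lem}\label{L:theta}
The equivariant cohomology group $H^k_G(\Pic^1(C))$ is killed by $4$ for every $k\geq5$.
\end{lem}

\begin{proof}
The fixed locus of $\iota$ in $\Pic^1(C)$ is the set $\Sigma$ of theta characteristics. Every nontrivial subgroup of $G$ contains $\iota$, so $G$ acts freely outside $\Sigma$. As $\Pic^1(C)$ has real dimension $4$, it follows that $H^k_G(\Pic^1(C))\simeq H^k_G(\Sigma)$ for $k\geq5$.

The elements of $\Sigma$ correspond to the six branch points and to their ten partitions into two triples. The orbits of $G$ on the branch points have size $2$, so no branch point and no triple is invariant. Every element of $G$ fixes a branch point, so no element exchanges two complementary triples. Hence $G$ has no fixed point in $\Sigma$, and all stabilizers have order dividing $4$.
\end{proof}

By the Godeaux--Serre construction \cite[Prop.~6.6]{AH}, for each $m\geq3$ there is a complete intersection $W$ of dimension $m$, with a free linear action of $G$, such that the natural map from $B:=W/G$ to $BG\times\CC\PP^\infty$ is $m$-connected. Consider the family of curves $\mathcal C=(C\times W)/G$ over $B$, and its relative Picard varieties
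\[
X_e=\bigl(\Pic^e(C)\times W\bigr)/G,\qquad e=0,1.
\]

\begin{pro}\label{P:torsion}
The varieties $X_0$ and $X_1$ are derived equivalent. If $m$ is large enough, then the $2$-primary torsion subgroups of $H^*(X_0)$ and $H^*(X_1)$ are not isomorphic.
\end{pro}

\begin{proof}
The first assertion is the construction of \cite{AAFH}, carried out over $B$. View $\mathcal C$ as the relative theta divisor in $X_1$, and let $\mu:X_0\times_BX_1\to X_1$ be the tensor product map. On each fiber, $\mu^*\mathcal O(\mathcal C)$ is the Poincar\'e bundle of a principally polarized abelian surface, up to line bundles pulled back from the two factors. It therefore induces an equivalence.

For a finitely generated abelian group $M$, let $s(M)$ be the number of cyclic summands of order at least $8$ in its $2$-primary torsion. We show that $s(H^*(X_0))$ grows at least quadratically in $m$, while $s(H^*(X_1))=O(m)$.

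Since $X_0\to B$ has a section, $H^*(B)$ is a direct summand of $H^*(X_0)$. For $k<m$ we have $H^k(B)\simeq\bigoplus_bH^{k-2b}(G)$. Thus $H^*(X_0)$ has a summand $\ZZ/8$ for each pair of integers $a\geq1$ and $b\geq0$ with $4a+2b<m$. This gives the quadratic lower bound.

The bundle $X_1\to B$ is pulled back from the Borel construction of $\Pic^1(C)$ over $BG$. Hence, for $k<m$,
\[
H^k(X_1)\simeq\bigoplus_bH_G^{k-2b}(\Pic^1(C)).
\]
By Lemma \ref{L:theta}, the numbers $s(H^k(X_1))$ for $k<m$ are bounded independently of $k$ and $m$. Since $\dim X_1=m+2$, Poincar\'e duality gives $H^k(X_1)_\tors\simeq H^{2m+5-k}(X_1)_\tors$, so the same bound holds for $k>m+5$.

For the six remaining degrees, it suffices to show that $H^k(X_1)_\tors$ is generated by $O(m)$ elements. Consider the Leray spectral sequence $E_2^{a,b}=H^a(B,N_b)$, where $N_b=H^b(\Pic^1(C))$ and $0\leq b\leq4$. For $a<m$, the group $E_2^{a,b}$ is a sum of at most $m$ cohomology groups of $G$ with coefficients in $N_b$. By periodicity, it has $O(m)$ generators. The same is true for $a>m$, since $E_2^{a,b}\simeq H_{2m-a}(B,N_b)$. The torsion of $E_2^{m,b}$ is dual to that of $H_{m-1}(B,N_b^\vee)$, so it too has $O(m)$ generators. Now $E_\infty^{m,b}$ is the quotient of a subgroup of $E_2^{m,b}$ by the images of boundedly many differentials, whose sources have $O(m)$ generators. Its torsion therefore has $O(m)$ generators. Each $H^k(X_1)$ is an iterated extension of at most five terms $E_\infty^{a,b}$, and the required bound follows.
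\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Take $X_0$ and $X_1$ as in Proposition \ref{P:torsion}. By Poincar\'e duality, the even and odd parts of $H^*(X_e)_\tors$ are isomorphic. Hence $H^{\mathrm{odd}}(X_0)_\tors$ and $H^{\mathrm{odd}}(X_1)_\tors$ have non-isomorphic $2$-primary parts. For a very general elliptic curve $E$, summing the formula of Proposition \ref{P:product} over all $i$ gives
\[
Z(X_e\times E)\simeq Z(X_e)^2\oplus\bigl(H^{\mathrm{odd}}(X_e)_\tors\bigr)^2.
\]
If $Z(X_0)_{(2)}\not\simeq Z(X_1)_{(2)}$, then the pair $(X_0,X_1)$ has the required property. Otherwise, by cancellation, the pair $(X_0\times E,X_1\times E)$ does.
\end{proof}

\end{document}
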